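# Fredholm groupoids without amenability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nistor proved that an almost amenable, Hausdorff, second countable groupoid with a dense pair orbit is Fredholm. We show that for Lie groupoids no assumption on the identity components of the isotropy groups is needed. It suffices that the orbit relation and the groups of components be amenable, and neither condition can be omitted. We also replace the Hausdorff assumption by a necessary and sufficient condition. The main tool is that every Lie groupoid acts on a fibrewise compact space with solvable stabilizer Lie algebras. For general Hausdorff groupoids, we weaken amenability to inner exactness and remove all countability assumptions.

## 1. Introduction

Let $G\rightrightarrows M$ be a locally compact groupoid with right Haar system $(\lambda_x)$. The unit space $M$ is Hausdorff. The space $G$ is locally Hausdorff, and is Hausdorff only when we say so. As usual, $C_c(G)$ is spanned by the continuous compactly supported functions on Hausdorff open subsets. Lie groupoids are second countable and may have corners, as in [CNQ].

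Write $G_x=d^{-1}(x)$, $G^x=r^{-1}(x)$ and $G_x^x=G_x\cap G^x$. The regular representation of $C_r^*(G)$ on $L^2(G_x)$ is
$$\pi_x(f)\psi(g)=\int_{G_x}f(gh^{-1})\psi(h)\,d\lambda_x(h).\tag{1}$$

A *dense pair orbit* is an open dense invariant set $M_0$ over which $G$ is the pair groupoid $M_0\times M_0$. Put $F=M\setminus M_0$. The representations $\pi_x$, $x\in M_0$, are all equivalent to one representation $\pi_0$ on $L^2(M_0)$. Following [Ni], $G$ is *Fredholm* if, for all $a\in C_r^*(G)$,
$$1+\pi_0(a)\text{ is Fredholm}\iff 1+\pi_x(a)\text{ is invertible for every }x\in F.$$

### Previous results

* Nistor [Ni, Theorem 3.5] proved that $G$ is Fredholm if it is Hausdorff, second countable and *almost amenable*. This means that $M$ has a finite filtration by open invariant sets with topologically amenable strata. He also characterized Fredholm groupoids by three conditions: injectivity of $\pi_0$, exactness of restriction to $F$, and invertibility sufficiency of $\{\pi_x\}_{x\in F}$.
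* Carvalho, Nistor and Qiao [CNQ] proved that Hausdorff stratified submersion Lie groupoids are Fredholm if their isotropy groups are amenable.
* Côme [Co] proved that the Fredholm property is local, and applied this to groupoids given locally by actions of amenable groups.
* Austin and Zhang [AZ], extending Exel [Ex] and Nistor–Prudhon [NP], proved that the regular representations detect invertibility for $\sigma$-compact amenable Hausdorff groupoids.

These are the strongest general sufficient conditions I know of. All of them require amenable isotropy groups.

### New results

For a Lie groupoid, consider two hypotheses.

**(H1)** The orbit relation $R=(r,d)(G)$ is amenable. That is, for each Borel probability measure $\nu$ on $R$ and each $\varepsilon>0$, there is a Borel family of probability measures $\eta_x$, carried by the orbit of $x$, with $\int\|\eta_x-\eta_{x'}\|\,d\nu(x,x')<\varepsilon$.

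**(H2)** The group of connected components of each $G_x^x$ is amenable.

Both hold if $G$ is almost amenable, and (H1) holds whenever the orbits are locally closed (see §3). If the $d$-fibres are connected, the group in (H2) is a quotient of the fundamental group of the orbit.

A *limit subgroup* at $x\in F$ is the set $\Lambda$ of all limits in $G$ of a sequence $y_j\in M_0$ such that $y_j\to x$ and every cluster point of $(y_j)$ in $G$ is a limit. We shall see that $\Lambda$ is a discrete subgroup of $G_x^x$. Applied to right $\Lambda$-invariant functions, (1) defines a representation $\pi_\Lambda$ of $C_r^*(G)$ on $L^2(G_x/\Lambda)$. If $G$ is Hausdorff, then $\Lambda=\{x\}$.

**Theorem A.** *Let $G$ be a Lie groupoid, not necessarily Hausdorff, with a dense pair orbit. Assume (H1) and (H2), and let $a\in C_r^*(G)$.*

1. *$1+\pi_0(a)$ is Fredholm if and only if $1+\pi_\Lambda(a)$ is invertible for every limit subgroup $\Lambda$.*
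2. *If $1+\pi_x(a)$ is invertible for every $x\in F$, then $1+\pi_0(a)$ is Fredholm.*
3. *$G$ is Fredholm if and only if $\pi_0$ is injective. In particular, $G$ is Fredholm if it is Hausdorff.*

For example, **every Hausdorff Lie groupoid with a dense pair orbit, locally closed orbits and almost connected isotropy groups is Fredholm.** If $M$ is compact, [Ni, Theorem 3.6] and [CNQ] then show that $P\in\Psi^m(G)$ is Fredholm $H^s(M_0)\to H^{s-m}(M_0)$ exactly when it is elliptic and all $P_x$, $x\in F$, are invertible.

Non-amenable isotropy does occur. Let $GL_n(\mathbb R)$, $n\ge2$, act on the Grassmannian of $n$-planes in $\mathbb R^n\oplus\mathbb R^n$ through the second summand. The graphs of invertible matrices form a dense pair orbit, and $\mathbb R^n\oplus0$ is a fixed point.

For an action of a connected semisimple group, one can exploit the amenable action on its flag manifold. In a general Lie groupoid the isotropy groups jump, and the flag manifold of one of them has no evident extension to nearby units. The next theorem supplies a substitute.

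For $U$ open invariant, let $I_U$ be the closure of $C_c(d^{-1}U)$ in $C_r^*(G)$. For $X$ closed invariant, put $J_X=\bigcap_{x\in X}\ker\pi_x$. A Hausdorff groupoid is *inner exact* [AD] if $J_X=I_{M\setminus X}$ for all such $X$.

**Theorem B.** *Every Lie groupoid $G$ acts on a second countable locally compact Hausdorff space $Y$, with proper surjective anchor $p:Y\to M$, so that all stabilizers have solvable Lie algebras. Under (H1) and (H2), $G\ltimes Y$ is amenable. If moreover $G$ is Hausdorff, then $G$ is inner exact.*

The next theorem contains Nistor's sufficient condition, including the non-Lie case, and the invertibility theorem of Austin and Zhang.

**Theorem C.** *Let $G$ be a locally compact Hausdorff groupoid with a Haar system, with no countability assumption. The following are equivalent.*

1. *$G$ is inner exact.*
2. *For every closed invariant $X$ and every $a\in C_r^*(G)$, the element $1+a$ is invertible modulo $I_{M\setminus X}$ if and only if all $1+\pi_x(a)$, $x\in X$, are invertible.*

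*If these conditions hold and $G$ has a dense pair orbit, then $G$ is Fredholm.*

We do not claim that (H1) and (H2) are necessary for an individual groupoid to be Fredholm. However, neither can be deleted from Theorem A.

**Theorem D.** *There are two Hausdorff Lie groupoids, each with compact unit space, connected $d$-fibres and a dense pair orbit, that are not Fredholm. The first has exactly two orbits, so it satisfies (H1). In the second, $F=\partial M$ and all isotropy groups over $F$ are $\mathbb R^4$, so it satisfies (H2).*

## 2. Proof of Theorem C

Let $G$ be Hausdorff. The function $x\mapsto\|\pi_x(a)\|$ is constant on orbits. It is lower semicontinuous, because $\langle\pi_x(f)\xi,\eta\rangle$ and $\|\xi\|_{L^2(G_x)}$ are continuous in $x$ for $f,\xi,\eta\in C_c(G)$. In particular, $\pi_0$ is injective if there is a dense pair orbit.

Assume (1), and put $B=C_r^*(G)/J_X$.

**Claim.** *If $e\in C_r^*(G)$ is positive and its image in $B$ has norm $1$, then $\|\pi_x(e)\|=1$ for some $x\in X$.*

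Choose an irreducible representation $\theta$ of $C_r^*(G)$ that factors through $B$ and has $\|\theta(e)\|=1$. By partitions of unity, there is a largest open invariant set $V$ with $\theta(I_V)=0$. Put $Z=M\setminus V\subset X$.

An open invariant set $U$ meets $Z$ exactly when $\theta(I_U)\neq0$. Since $I_UI_{U'}\subset I_{U\cap U'}$ and $\ker\theta$ is prime, any two such sets intersect inside $Z$. Saturations of open sets are open, so $U\cap Z$ is dense in $Z$ for each such $U$.

The sets $U_k=\{x:\|\pi_x(e)\|>1-1/k\}$ are open and invariant. The element $(e-1+1/k)_+$ belongs to $J_{M\setminus U_k}=I_{U_k}$ and is not killed by $\theta$. Hence $Z\ne\emptyset$ and each $U_k\cap Z$ is dense in $Z$. Baire's theorem gives a point of $Z\cap\bigcap_kU_k$, proving the claim.

Suppose that $b=1+a$ is not invertible in the unitization of $B$. Then one of $b^*b$ and $bb^*$, call it $c$, is not invertible there. Apply the claim to $e=(1-c)_+\in C_r^*(G)$. For some $x\in X$, the spectrum of $\pi_x(c)$ contains $0$, so $\pi_x(b)$ is not invertible. The other implication in (2) is trivial.

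If (1) fails, choose a positive $e\in J_X$ of norm $1$ modulo $I_{M\setminus X}$. Then $a=-e$ violates (2).

Finally, $\pi_0$ is injective and $\pi_0(I_{M_0})$ is the algebra of compact operators. Thus $C_r^*(G)/I_{M_0}$ embeds in the Calkin algebra, and (2) with $X=F$ is the Fredholm property. ∎

## 3. Lemmas on amenability

The arguments in this section are variants of those in [ADR, Chapters 2, 3 and 5]. We include them to have exactly the forms we need. See [Kr] for the equivalence of topological and measurewise amenability.

A *mean* on a standard Borel groupoid $\Gamma$ is a Borel family $\xi=(\xi_y)$ of probability measures on the fibres $\Gamma^y$. Its defect is
$$D_\xi(\gamma)=\|\gamma\xi_{d(\gamma)}-\xi_{r(\gamma)}\|.$$
A Borel set $L\subset\Gamma$ is *amenable in $\Gamma$* if $\inf_\xi\int D_\xi\,d\nu=0$ for every probability measure $\nu$ on $L$. We call $\Gamma$ *amenable* if this holds for $L=\Gamma$. For the orbit relation, this is (H1).

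Second countable topologically amenable groupoids, including amenable groups, are amenable by dominated convergence. So are almost amenable ones: use a separate mean on each stratum. Amenability passes to a quotient with the same units if the quotient map has a Borel section, since measures lift and means push forward. This applies to $G\to R$ for second countable $G$, which has a Borel section because $G$ is a countable union of compact metrizable sets.

For a locally compact groupoid, let $\lambda^y$ be the image of $\lambda_y$ under inversion.

**Lemma 3.1.** *Let $\Gamma$ be second countable and locally compact, with a Haar system.*

1. *There is a countable set $\Xi$ of means such that $\inf_{\xi\in\Xi}\int D_\xi\,d\nu=\inf_\xi\int D_\xi\,d\nu$ for every probability measure $\nu$.*
2. *If $\Gamma$ is Hausdorff and amenable, then it is topologically amenable and inner exact.*

*Proof.* By $\sigma$-compactness, there is a Borel function $\beta>0$ with $\lambda^y(\beta)=1$ for all $y$. Given $\xi$, put
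$$\varphi(\gamma)=\int\beta(\eta^{-1}\gamma)\,d\xi_{r(\gamma)}(\eta).$$
This convolution is contractive and commutes with left translation. So the mean $(\varphi\lambda^y)$ has defect at most $D_\xi$. Given $\nu$, put $m=\int\lambda^y\,d(r_*\nu+d_*\nu)(y)$.

(1) Fix a countable algebra of sets generating the Borel sets. For each nonnegative rational simple function $f$ over this algebra, let $\xi^f_y$ be the normalization of $f\beta\lambda^y$, or $\beta\lambda^y$ if that measure is zero. Then
$$\|\xi^f_y-\varphi\lambda^y\|\le2\|f\beta-\varphi\|_{L^1(\lambda^y)}.$$
The functions $f\beta$ approximate $\varphi$ in $L^1(m)$, so $\Xi=\{\xi^f\}$ works.

(2) Consider the convex set of $f\in C_c(\Gamma)$ with $f\ge0$ and $\lambda^y(f)\le1$ for all $y$. Put
$$\Phi_f(\gamma)=1-\lambda^{r(\gamma)}(f)+\|\gamma(f\lambda^{d(\gamma)})-f\lambda^{r(\gamma)}\|.$$
This is continuous in $\gamma$ and convex in $f$. Topological amenability means that $\inf_f\max_K\Phi_f=0$ for every compact $K$. By Hahn–Banach, it suffices to prove $\inf_f\int\Phi_f\,d\nu=0$ for every probability measure $\nu$ on $K$.

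Choose $\xi$ with $\int D_\xi\,d\nu$ small, and approximate $\varphi$ in $L^1(m)$ by a nonnegative $f\in C_c(\Gamma)$. Dividing $f(\gamma)$ by $\max(1,\lambda^{r(\gamma)}(f))$ at most doubles the error and gives the required function.

Inner exactness follows from two standard facts. Full and reduced algebras agree for $\Gamma$ and its restrictions [ADR, Proposition 6.1.8], and the restriction sequence of full algebras is exact [CNQ, §2.2]. ∎

**Lemma 3.2.** *Let $\psi:\Gamma\to Q$ be a homomorphism of standard Borel groupoids. Suppose that there are lifts $\sigma(y,k)\in\Gamma^y$ of all $k\in Q^{\psi(y)}$, Borel in $(y,k)$. If $Q$ is amenable and $\ker\psi=\psi^{-1}(Q^{(0)})$ is amenable in $\Gamma$, then $\Gamma$ is amenable.*

*Proof.* Given $\nu$ and $\varepsilon$, choose a mean $\eta$ on $Q$ with $\int D_\eta\circ\psi\,d\nu<\varepsilon$. For $k\in Q^{\psi(d\gamma)}$, put
$$h(\gamma,k)=\sigma(r\gamma,\psi(\gamma)k)^{-1}\,\gamma\,\sigma(d\gamma,k)\in\ker\psi .$$
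Choose a mean $\zeta$ on $\Gamma$ with $\iint D_\zeta(h(\gamma,k))\,d\eta_{\psi(d\gamma)}(k)\,d\nu(\gamma)<\varepsilon$. Define
$$\xi_y=\int\sigma(y,k)\,\zeta_{d\sigma(y,k)}\,d\eta_{\psi(y)}(k).$$
Substituting $\gamma\sigma(d\gamma,k)=\sigma(r\gamma,\psi(\gamma)k)h(\gamma,k)$ gives
$$D_\xi(\gamma)\le D_\eta(\psi(\gamma))+\int D_\zeta(h(\gamma,k))\,d\eta_{\psi(d\gamma)}(k).$$
Hence $\int D_\xi\,d\nu<2\varepsilon$. ∎

**Lemma 3.3.** *Let $G$ be second countable and locally compact, with a Haar system and orbit relation $R$.*

1. *If the orbits are locally closed, then $R$ is amenable.*
2. *Let $G$ act on a second countable locally compact Hausdorff space $Y$, with anchor $p$ and fibres $Y_x$. If $R$ and all $G_x^x\ltimes Y_x$ are amenable, then so is $G\ltimes Y$.*

*In particular, taking $Y=M$, locally closed orbits and amenable isotropy groups imply that $G$ is amenable.*

*Proof.* (1) Let $(U_i)$ be a countable base of $M$. Distinct locally closed orbits have distinct closures. Hence the fibres of the Borel map $\kappa(x)=(1_{G\cdot U_i}(x))_i$ are the orbits. Given $\nu$, the Jankov–von Neumann theorem provides a Borel section $s$ of $\kappa$ on a Borel $\kappa_*r_*\nu$-conull set. Let $\eta_x$ be the point mass at $s(\kappa(x))$ where this is defined, and at $x$ elsewhere. Its defect vanishes $\nu$-almost everywhere.

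(2) A Borel section of $G\to R$ provides lifts for $G\ltimes Y\to R$. By Lemma 3.2, it suffices to show that the kernel $L=\bigsqcup_xG_x^x\ltimes Y_x$ is amenable in $G\ltimes Y$.

Disintegrate a probability measure on $L$ over $M$ as $\nu=\int\nu_x\,d\mu(x)$. Enumerate the set $\Xi$ for $G\ltimes Y$ as $\xi^1,\xi^2,\dots$. A mean on $G_x^x\ltimes Y_x$ extends to $G\ltimes Y$ by point masses at the other units. So for almost every $x$ there is a least $i=i(x)$ with $\int D_{\xi^i}\,d\nu_x<\varepsilon$. Put $i(x)=1$ elsewhere. This function is Borel, and the mean $\zeta_y=\xi_y^{i(p(y))}$ satisfies $\int D_\zeta\,d\nu<\varepsilon$. ∎

**Lemma 3.4.** *Let $H$ be a Lie group with $H/H^\circ$ amenable, and let $\theta:H\to GL(V)$ be a finite-dimensional real representation. Let $Z\subset\mathbb P(V)$ be closed and invariant. If the stabilizer of every point of $Z$ has solvable Lie algebra, then $H\ltimes Z$ is amenable.*

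*Proof.* Assume $Z\neq\emptyset$. Let $N\subset\theta(H^\circ)$ be the connected subgroup with Lie algebra $[\theta\mathfrak h,\theta\mathfrak h]$. By Chevalley's theorem, the derived algebra of a linear Lie algebra is algebraic [Bo, Corollary 7.9]. Thus $N$ is the identity component of a real algebraic group. Consequently $N$ is closed, its orbits in $\mathbb P(V)$ are locally closed, and its stabilizers have finitely many components [Zi, §3.1].

The group $H_1=H^\circ\cap\theta^{-1}(N)$ is closed and normal in $H$. Since $H^\circ/H_1$ is abelian, $H/H_1$ is amenable.

The group $K=H^\circ\cap\ker\theta$ fixes $Z$ pointwise, so $K^\circ$ is solvable. The quotient $K/K^\circ$ is discrete and normal in the connected group $H^\circ/K^\circ$, hence abelian. So $K$ is amenable.

For $z\in Z$, the group $(H_1)_z/K\cong N_z$ has solvable Lie algebra and finitely many components. Therefore $(H_1)_z$ is amenable. The $H_1$-orbits are the $N$-orbits, so $H_1\ltimes Z$ is amenable by Lemma 3.3. Now apply Lemma 3.2 to $H\ltimes Z\to H/H_1$, using a Borel section of $H\to H/H_1$. ∎

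## 4. Proof of Theorem B

Let $A=\ker d_*|_M$ be the Lie algebroid of $G$, of rank $n$, with anchor $\rho=r_*|_A$. The Lie algebra of $G_x^x$ is $\ker\rho_x$.

The Nash blow-up [Mo, Lo] records the limits of $\ker\rho$. Starting from a dense pair orbit it gives no information, because there $\ker\rho=0$. We record the projective limits of all exterior powers of $\rho$, as in the classical space of complete collineations [Th], together with a flag in the kernel.

### 4.1. The space

Fix $0\le q\le n$ and consider the vector bundle
$$W=\bigotimes_{k=1}^{q}\operatorname{Hom}(\wedge^kA,\wedge^kTM)\otimes\bigotimes_{i=1}^{n-q}\wedge^iA .$$
Let $\mathcal C^\circ\subset W$ consist of all real multiples of the tensors
$$\bigotimes_{k=1}^q\wedge^k\rho_x\otimes\bigotimes_{i=1}^{n-q}(u_1\wedge\dots\wedge u_i),\tag{2}$$
where $\rho_x$ has rank $q$ and $u_1,\dots,u_{n-q}$ is a basis of $\ker\rho_x$. Let $\mathcal C$ be the closure of $\mathcal C^\circ$, and let $Y_q\subset\mathbb P(W)$ be the closed set of lines in $\mathcal C$. Put $Y=\bigsqcup_qY_q$. The projection $p:Y\to M$ is proper and surjective.

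### 4.2. The action

We use the usual adjoint quasi-action [AC]. Near any arrow, choose a smooth splitting $\sigma_g:T_{d(g)}M\to T_gG$ of $d_*$ whose image is complementary to $\ker r_*$. This is possible because two subspaces of equal dimension have a common complement.

Let $\iota_g:A_{d(g)}\to\ker(r_*)_g$ be the derivative of $h\mapsto gh^{-1}$ at the unit. It is an isomorphism, and $d_*\iota_g=\rho$. Define
$$\tau_g=r_*\sigma_g,\qquad \alpha_gu=(\sigma_g\rho u-\iota_gu)\,g^{-1}\in A_{r(g)},$$
where the last operation is right translation of a $d$-vertical vector. Both maps are invertible, since $\operatorname{im}\sigma_g\cap\ker r_*=0$. Moreover,
$$\rho\alpha_g=\tau_g\rho,\qquad \alpha_g|_{\ker\rho}=\operatorname{Ad}_g .$$

Let $\Theta_g:W_{d(g)}\to W_{r(g)}$ be the induced linear isomorphism. On (2), it replaces $\rho_{d(g)}$ by $\rho_{r(g)}$ and $u_i$ by $\operatorname{Ad}_gu_i$. This defines an action on $\mathcal C^\circ$ that is independent of $\sigma$.

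Let $w\in\mathcal C_{d(g)}$. Choose $w_j\in\mathcal C^\circ_{x_j}$ converging to $w$, and $g_j\to g$ with $d(g_j)=x_j$. Then
$$\Theta_gw=\lim_j g_j\cdot w_j.\tag{3}$$
Thus $g\cdot w:=\Theta_gw$ belongs to $\mathcal C$ and is independent of $\sigma$. The action axioms pass to the limit in (3). The action is continuous because $\Theta$ is. It descends to $Y_q$.

In particular, $G_x^x$ acts on the fibre $(Y_q)_x$ through a continuous **linear** representation on the span of $\mathcal C_x$.

### 4.3. The stabilizers

Fix $z\in Y_q$ over $x$, and let $\mathfrak s\subset\ker\rho_x$ be the Lie algebra of its stabilizer. We prove that $\mathfrak s$ is solvable.

Write $z$ as a limit of lines (2) over points $x_j\to x$. Since the Segre embedding is closed, $z$ amounts to the lines
$$[\omega_k]=\lim_j[\wedge^k\rho_{x_j}],\qquad 1\le k\le q,$$
together with a complete flag in $E=\lim_j\ker\rho_{x_j}\subset\ker\rho_x$. The stabilizer fixes each of these data, and acts on the flag by $\operatorname{Ad}$.

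**Step 1: the infinitesimal action.** Use a local frame and coordinates to identify $A_y$ and $T_yM$, for $y$ near $x$, with fixed Euclidean spaces $\mathfrak a$ and $T$. For $u\in\mathfrak a$, let $b_u(y)$ be the derivative of the vector field $X_u(y)=\rho_yu$. Let $c_u(y)v=[u,v](y)$ be the bracket of constant sections. The anchor preserves brackets, so at every point
$$b_v\rho u-b_u\rho v=\rho c_uv.\tag{4}$$

The derivative of $\rho v$ along $X_u$ is $b_v\rho u$. By (4), the derivative of $\rho$ along $X_u$ is therefore $b_u\rho+\rho c_u$. If $\phi_t$ is the flow of $X_u$, it follows that
$$\rho_{\phi_t(y)}=P_t(y)\,\rho_y\,Q_t(y),$$
where $\dot P=b_u(\phi_ty)P$, $\dot Q=Qc_u(\phi_ty)$, and $P_0,Q_0$ are identities.

From now on, $b_u$ and $c_u$ denote values at $x$. Let $u\in\ker\rho_x$, so that $\phi_t(x)=x$. For small $t$, the integral curves of the right-invariant field of $u$ give arrows from $x_j$ to $\phi_t(x_j)$ converging to $\exp(tu)$. By (3),
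$$\exp(tu)\cdot[\omega_k]=\big[(\wedge^ke^{tb_u})\,\omega_k\,(\wedge^ke^{tc_u})\big].\tag{5}$$

**Step 2: separating the scales of $\rho$.** Take singular value decompositions
$$\rho_{x_j}=\sum_{i=1}^qs_i^j\,f_i^j\otimes(e_i^j)^*,\qquad s_1^j\ge\dots\ge s_q^j>0,$$
with orthonormal bases $(e_i^j)$ of $\mathfrak a$ and $(f_i^j)$ of $T$. After passing to a subsequence, the bases converge to $(e_i)$ and $(f_i)$, and all ratios $s_{i+1}^j/s_i^j$ converge.

Let $0=k_0<\dots<k_m=q$, where the intermediate indices are exactly those $k$ with $s^j_{k+1}/s^j_k\to0$. If $q=0$, take $m=0$. Put
$$\mathfrak a_l=\operatorname{span}\{e_i:i>k_l\},\qquad T_l=\operatorname{span}\{f_i:i\le k_l\}.$$
Then $\mathfrak a_0=\mathfrak a$ and $\mathfrak a_m=E$.

Fix $l<m$ and write $k=k_l$. Let $\Pi^j$ be the orthogonal projection onto $\operatorname{span}\{f_i^j:i>k\}$. Then
$$\frac{\Pi^j\rho_{x_j}}{s_{k+1}^j}\longrightarrow\varphi=\sum_{k<i\le k_{l+1}}t_i\,f_i\otimes e_i^*,\qquad t_i>0.\tag{6}$$
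Regarded as a map $\mathfrak a_l\to T/T_l$, the map $\varphi$ is nonzero and has kernel $\mathfrak a_{l+1}$.

Put $\mathbf f=f_1\wedge\dots\wedge f_k$ and $\mathbf e^*=e_1^*\wedge\dots\wedge e_k^*$. Keeping the dominant products of singular values gives
$$[\omega_k]=[\mathbf f\otimes\mathbf e^*],\qquad
[\omega_{k+1}]=\Big[\sum_{k<i\le k_{l+1}}t_i\,(\mathbf f\wedge f_i)\otimes(\mathbf e^*\wedge e_i^*)\Big].$$
The first formula is omitted when $k=0$.

Let $u\in\mathfrak s$. By (5) and the first formula, $e^{tb_u}$ preserves $T_l$ and $e^{tc_u}$ preserves $\mathfrak a_l$. By the second, $e^{tb_u}\varphi e^{tc_u}$ is a scalar multiple of $\varphi$ in $\operatorname{Hom}(\mathfrak a_l,T/T_l)$. Differentiating, we obtain a linear form $\chi$ on $\mathfrak s$ such that
$$b_u\varphi v+\varphi c_uv\equiv\chi(u)\varphi v\pmod{T_l}\qquad(u\in\mathfrak s,\ v\in\mathfrak a_l).\tag{7}$$
We have also shown that $\mathfrak s_l=\mathfrak s\cap\mathfrak a_l$ is an ideal of $\mathfrak s$. The same holds for $\mathfrak s_m=\mathfrak s\cap E$, because $E$ is $\operatorname{ad}\mathfrak s$-invariant.

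**Step 3: the bracket identity at each scale.** Let $u,v\in\mathfrak a_l$. Approximate them by $u_j,v_j\in\operatorname{span}\{e_i^j:i>k\}$. Then $\rho_{x_j}u_j/s^j_{k+1}\to\varphi u$, and likewise for $v$. Evaluate (4) at $x_j$ on $u_j,v_j$, apply $\Pi^j/s^j_{k+1}$, and use (6). The limit is
$$b_v\varphi u-b_u\varphi v\equiv\varphi c_uv\pmod{T_l}.\tag{8}$$

Now let $u,v\in\mathfrak s_l$. Subtract (7) for $(u,v)$ from (7) for $(v,u)$:
$$b_v\varphi u-b_u\varphi v-2\varphi[u,v]\equiv\chi(v)\varphi u-\chi(u)\varphi v\pmod{T_l}.$$
Together with (8), this yields
$$[u,v]\equiv\chi(u)v-\chi(v)u\pmod{\mathfrak s_{l+1}}.\tag{9}$$

Suppose $\mathfrak s_l\ne\mathfrak s_{l+1}$. Taking $u\in\mathfrak s_{l+1}$ and $v\notin\mathfrak s_{l+1}$ in (9) shows that $\chi$ vanishes on $\mathfrak s_{l+1}$. By (9), the derived algebra of $\mathfrak s_l/\mathfrak s_{l+1}$ lies in the kernel of $\chi$, and this kernel is abelian. So each $\mathfrak s_l/\mathfrak s_{l+1}$ is solvable.

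Finally, intersect the flag in $E$ with $\mathfrak s_m$. This gives a chain of ideals of $\mathfrak s_m$ with successive quotients of dimension at most one. Hence $\mathfrak s_m$ is solvable, and so is $\mathfrak s=\mathfrak s_0$.

### 4.4. Amenability and inner exactness

Assume (H1) and (H2). By §§4.2–4.3 and Lemma 3.4, each $G_x^x\ltimes(Y_q)_x$ is amenable, and hence so is $G_x^x\ltimes Y_x$. By Lemma 3.3, $G\ltimes Y$ is amenable.

If $G$ is Hausdorff, then $G\ltimes Y$ is inner exact by Lemma 3.1. We transfer this to $G$ in the usual way (compare [AD]). Since $p$ is proper, pull-back defines a homomorphism $j:C_c(G)\to C_c(G\ltimes Y)$ with $\pi_y\circ j\cong\pi_{p(y)}$. Since $p$ is surjective, $j$ extends isometrically to the reduced algebras.

Let $a\in J_X$ and $U=M\setminus X$. Then $j(a)\in J_{p^{-1}X}=I_{p^{-1}U}$. Choose $u_i\in C_c(U)$ with $0\le u_i\le1$, eventually equal to $1$ on each compact subset of $U$. We have
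$$j(u_ia)=(u_i\circ p)\,j(a)\to j(a).$$
Thus $a=\lim u_ia\in I_U$. This proves Theorem B. ∎

For Hausdorff $G$, Theorem A now follows from Theorems B and C.

## 5. Proof of Theorem A

We combine $Y$ with a version of the Hausdorff cover studied in [KS, Ti, BGHL].

**Lemma 5.1.** *Let $\Gamma\rightrightarrows X$ be second countable and locally compact, with a Haar system. Let $\mathcal N\supset X$ be a closed normal subgroupoid contained in the isotropy, such that $d:\mathcal N\to X$ is a local homeomorphism. Then $\Gamma/\mathcal N$ is a second countable locally compact Hausdorff groupoid with a Haar system, and the quotient map is a local homeomorphism. If $\Gamma$ is amenable, so is $\Gamma/\mathcal N$.*

*Proof.* Right multiplication by a local section of $\mathcal N$ is a local homeomorphism, so the quotient map is open. The equivalence relation is closed, so the quotient is Hausdorff.

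The set $X$ is open in $\mathcal N$. Hence every arrow has a neighbourhood $O$ with $O^{-1}O\cap\mathcal N\subset X$, and the quotient map is injective on $O$. The groupoid operations and the right-invariant Haar system descend through this local homeomorphism. It has a Borel section, so amenability descends too. ∎

**The cover.** In the Fell topology [Fe], the closed subsets of $G$ form a compact metrizable space $\operatorname{Cl}(G)$. Convergence $\Lambda_j\to\Lambda$ means that:

* (a) every point of $\Lambda$ is a limit of points $g_j\in\Lambda_j$;
* (b) every limit of points chosen from a subsequence of the $\Lambda_j$ belongs to $\Lambda$.

Over $y\in M_0$ the anchor $\rho_y$ is injective, and $Y$ has exactly one point $z(y)$. Embed $M_0$ in $Y\times\operatorname{Cl}(G)$ by $y\mapsto(z(y),\{y\})$, and let $\widehat M$ be the closure. The map $\widehat M\to M$ is proper and is a homeomorphism over $M_0$. Since $p$ is proper, the second coordinates of the points of $\widehat M\setminus M_0$ are precisely the limit subgroups.

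Let $(z,\Lambda)\in\widehat M$ be the limit of $y_j\in M_0$, and put $x=p(z)$. Then $\Lambda$ is the set of limits of $(y_j)$ in $G$. By continuity of the operations and of the action, $\Lambda$ is a subgroup of $G_x^x$ that fixes $z$. A Hausdorff open set contains at most one limit of a sequence, so $\Lambda$ is discrete.

Define $g\cdot(z,\Lambda)=(gz,g\Lambda g^{-1})$. This is continuous by (a) and (b). It preserves $M_0$, and hence $\widehat M$, since $d$ is open. The groupoid $\Gamma=G\ltimes\widehat M$ is amenable, because means pull back from $G\ltimes Y$. Put
$$\mathcal N=\{(g,(z,\Lambda))\in\Gamma:g\in\Lambda\}.$$
This is a normal subgroupoid contained in the isotropy, and it is closed by (b). The map $d|_{\mathcal N}$ is open by (a). It is injective when $g$ is restricted to a Hausdorff open set.

By Lemma 5.1, $\widehat G=\Gamma/\mathcal N$ is Hausdorff and amenable. It has the dense pair orbit $M_0$. By Lemma 3.1 and §2, it is Fredholm and its representation $\widehat\pi_0$ is injective.

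**Proof of (1).** Pull $f\in C_c(G)$ back to $\Gamma$ and sum over the fibres of $\Gamma\to\widehat G$. The result $\widehat f$ belongs to $C_c(\widehat G)$, because $\widehat M\to M$ is proper and $\Gamma\to\widehat G$ is a local homeomorphism.

The $d$-fibre of $\widehat G$ at $(z,\Lambda)$ is $G_x/\Lambda$. Unfolding the integral in (1) gives
$$\widehat\pi_0(\widehat f)=\pi_0(f),\qquad\widehat\pi_{(z,\Lambda)}(\widehat f)=\pi_\Lambda(f).$$
Since $\widehat\pi_0$ is isometric, $f\mapsto\widehat f$ extends to a $*$-homomorphism $C_r^*(G)\to C_r^*(\widehat G)$. In particular, $\pi_\Lambda$ extends to $C_r^*(G)$. The Fredholm property of $\widehat G$ now gives assertion (1).

**Proof of (2).** Let $(z,\Lambda)\in\widehat M$ lie over $x\in F$. Since $\Lambda$ fixes $z$, amenability of $G\ltimes Y$ provides almost $\Lambda$-invariant probability measures on $G^x$. The discrete group $\Lambda$ acts freely and properly on $G^x$. A Borel fundamental domain lets us push these measures to $\Lambda$, so $\Lambda$ is amenable.

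Choose nonnegative unit vectors $e_i\in\ell^2(\Lambda)$ such that $c_i(k)=\sum_le_i(kl)e_i(l)\to1$ for every $k\in\Lambda$. Let $\Omega\subset G_x$ be a Borel fundamental domain for the right action. For $\psi,\psi'\in L^2(\Omega)$, put $\psi_i(gl)=\psi(g)e_i(l)$, and define $\psi'_i$ likewise. These extensions preserve norms, and
$$\langle\pi_x(f)\psi_i,\psi_i'\rangle=\iint_{\Omega\times\Omega}\sum_{k\in\Lambda}f(gkh^{-1})\,c_i(k)\,\psi(h)\overline{\psi'(g)}\,d\lambda_x(h)\,d\lambda_x(g).$$
By Schur's test and dominated convergence, this tends to $\langle\pi_\Lambda(f)\psi,\psi'\rangle$.

Hence $\|\pi_\Lambda(a)\|\le\|\pi_x(a)\|$ for all $a$, so $\pi_\Lambda$ factors through $\pi_x$. Invertibility of $1+\pi_x(a)$ therefore implies that of $1+\pi_\Lambda(a)$. Now apply assertion (1).

**Proof of (3).** Suppose that $\pi_0$ is injective. Then $C_r^*(G)/I_{M_0}$ embeds in the Calkin algebra. If $1+\pi_0(a)$ is Fredholm, then $1+a$ is invertible modulo $I_{M_0}$, so every $1+\pi_x(a)$, $x\in F$, is invertible. With assertion (2), this shows that $G$ is Fredholm.

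Conversely, suppose that $\ker\pi_0$ contains a nonzero positive element $e$. Then $\pi_x(e)\neq0$ for some $x\in F$, and we may assume $\|\pi_x(e)\|=1$. The operator $1-\pi_0(e)=1$ is Fredholm, but $1-\pi_x(e)$ is not invertible. ∎

## 6. Proof of Theorem D

The construction is a Lie groupoid version of Roe's warped cones without property A [Ro].

Let $\Pi$ be a torsion-free cocompact Fuchsian group admitting an injective homomorphism to $SU(2)$. For example, take a quaternion algebra over $\mathbb Q(\sqrt2)$ that splits at exactly one real place, and a torsion-free finite-index subgroup of the norm-one group of an order. The two real places give the two embeddings.

Thus $\Pi$ acts on the hyperbolic plane $\mathbb H^2$, and on $\mathbb R^4$ by multiplication by unit quaternions. For $\gamma\ne1$,
$$|\gamma v-v|=|\gamma-1|\,|v|\longrightarrow\infty\quad\text{as }|v|\to\infty.\tag{10}$$

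Let $B$ be either $S^4=\mathbb R^4\cup\{\infty\}$ or the radial compactification of $\mathbb R^4$. Euclidean motions act smoothly on $B$, and translations fix the points at infinity. Take the product of the pair groupoid of $\mathbb H^2$ with the translation groupoid $\mathbb R^4\ltimes B$, and divide by the diagonal action of $\Pi$:
$$\Gamma=(\mathbb H^2\times\mathbb H^2\times\mathbb R^4\times B)/\Pi\ \rightrightarrows\ M=(\mathbb H^2\times B)/\Pi .$$
The arrow $[p',p,w,v]$ goes from $[p,v]$ to $[p',v+w]$. This is a Hausdorff Lie groupoid over a compact manifold. Its $d$-fibres are $\mathbb H^2\times\mathbb R^4$, with the Riemannian volume as Haar system. The set $M_0=(\mathbb H^2\times\mathbb R^4)/\Pi$ is a dense open orbit.

Let $\mathcal N$ consist of all units and the isotropy over $M_0$. Its preimage before division by $\Pi$ is the disjoint union of the units and the sets
$$\{(\gamma p,p,\gamma v-v,v):p\in\mathbb H^2,\ v\in\mathbb R^4\},\qquad\gamma\ne1.$$
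These sets are closed by (10). They form a locally finite family because $\Pi$ acts properly on $\mathbb H^2$. So Lemma 5.1 applies. The local sections of $\mathcal N$ are smooth, and hence $G=\Gamma/\mathcal N$ is a Hausdorff Lie groupoid. It has connected $d$-fibres and the dense pair orbit $M_0$, and it agrees with $\Gamma$ over $F$.

If $B=S^4$, then $F=\mathbb H^2/\Pi$ is a single orbit. If $B$ is the radial compactification, then $F=\partial M$. In that case the isotropy groups over $F$ are $\mathbb R^4$, because $\Pi$ acts freely on $S^3$.

It remains to show that $G$ is not Fredholm. Choose nonnegative, continuous, compactly supported radial kernels $k$ on $\mathbb H^2$ and $\psi$ on $\mathbb R^4$, each of integral $1$. The function $k(\operatorname{dist}(p',p))\psi(w)$ belongs to $C_c(\Gamma)$. Let $f\in C_c(G)$ be its sum over the fibres of $\Gamma\to G$.

For $x\in F$, we have $\pi_x(f)=K\otimes(\psi*\cdot)$ on $L^2(\mathbb H^2)\otimes L^2(\mathbb R^4)$, where $K$ has kernel $k$. In the upper half-plane, with $y=\operatorname{Im}p$, affine invariance gives $Ky^s=c_sy^s$. Since $1$ and $y$ are harmonic, $c_0=c_1=1$. Strict Cauchy–Schwarz gives $c_{1/2}<1$, and Schur's test gives $\|K\|\le c_{1/2}$. Thus all $1-\pi_x(f)$, $x\in F$, are invertible, with uniformly bounded inverses.

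On $M_0$, the operator $\pi_0(f)$ is the same convolution, applied to $\Pi$-invariant functions. For $0\ne\chi\in C_c^\infty((1,2))$, put
$$u_t(p,v)=t^{-2}\chi(|v|/t).$$
These functions have constant nonzero norm in $L^2(M_0)$ and tend weakly to zero as $t\to\infty$. Moreover,
$$\|u_t-\pi_0(f)u_t\|=\|u_t-\psi*u_t\|=O(1/t).$$
So $1-\pi_0(f)$ is not Fredholm. ∎

The failure is already visible for the Laplacian $\Delta$ of $M_0$. Its limit operators are the Laplacian of $\mathbb H^2\times\mathbb R^4$, with spectrum $[1/4,\infty)$. Yet $\|\Delta u_t\|\to0$, so $\Delta$ is not Fredholm.
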